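\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Ent}{\operatorname{Ent}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Degenerate fractional Cahn--Hilliard equations]{Global classical solutions to a degenerate \\ fractional Cahn--Hilliard equation \\ in all space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A spectral-fractional Cahn--Hilliard equation with the Flory--Huggins energy and the degenerate mobility $(\phi(1-\phi))^n$, $n\ge1$, is analyzed on a torus of arbitrary dimension $d$. It describes the fiber phase of a lymphangiogenesis model in the absence of solute. The equation has order $2+2s$, it has no comparison principle, and its energy is supercritical. For $0<s\le s_0(d,n)$, every smooth initial datum with values in $(0,1)$ is shown to generate a global classical solution, at any temperature and without any smallness of the datum. This solution stays uniformly away from the pure phases, is unique among weak entropy solutions, and converges to a steady state. Finite-energy data generate H\"older continuous solutions, which for $n=1$ are instantaneously smooth and separated. The proof combines a blow-up argument in a H\"older seminorm, Liouville theorems for filtration equations, and a weighted coercivity inequality.
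\end{abstract}

\keywords{Cahn--Hilliard equation; spectral-fractional Laplacian; degenerate mobility; singular potential; global regularity; strict separation; weak--strong uniqueness.}

\subjclass[2020]{35B65, 35K65, 35R11, 35A02, 35B53, 92C37.}

\maketitle


\section{Introduction}

The formation of lymphatic vessel patterns in collagen gels can be described as the separation of a fiber phase, with volume fraction $\phi(x,t)$, from a fluid phase that carries a solute \cite{RoFo08}. J\"ungel and Wang \cite{JuWa24} gave a thermodynamically consistent form of this model, a Cahn--Hilliard cross-diffusion system with the degenerate mobility $\phi^2(1-\phi)^2$. J\"ungel and Li constructed global weak solutions, first for the local free energy \cite{JuLi24a} and then, with a nondegenerate mobility, for a fractional free energy that accounts for long-range correlations \cite{JuLi24b}.

An existence theory of this kind does not tell whether the initial state determines the evolution, whether solutions remain smooth, or whether a pure phase can form out of a mixture. For degenerate mobilities, these questions arise already for the scalar equation and go back to Elliott and Garcke \cite{ElGa96}. They have been answered for nonlocal energies with regular kernels, which lead to equations of second order. We answer them for fractional energies of sufficiently small order, which lead to equations of order larger than two. The result holds for large data and in every space dimension.

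\subsection{Model equations}

When the solute concentration vanishes, the system of \cite{JuLi24b} reduces to
\begin{align}
  \pa_t\phi &= \diver(M(\phi)\na\mu), \quad
  \mu = (-\Delta)^s\phi + f'(\phi) \quad\mbox{in }\Omega,\ t>0, \label{1.eq} \\
  \phi(0) &= \phi_0 \quad\mbox{in }\Omega. \label{1.ic}
\end{align}
As in \cite{JuWa24}, we take for $\Omega$ a flat torus of dimension $d\ge1$. Its size is arbitrary, so a positive coefficient in front of $(-\Delta)^s$ can be scaled away. The Flory--Huggins energy density and the mobility are
\begin{align*}
  f(\phi) &= \phi\log\phi + (1-\phi)\log(1-\phi) + \frac{\theta}{2}\phi(1-\phi), \\
  M(\phi) &= \sigma(\phi)^n, \quad\mbox{where }\sigma(\phi)=\phi(1-\phi),
\end{align*}
with $\theta\ge0$ and $n\ge1$. Note that $f''=1/\sigma-\theta$. The exponent $n=2$ is the one of the lymphangiogenesis model \cite{JuLi24a,JuWa24}, and $n=1$ is the one derived from lattice gases \cite{GiLe97}. Equation \eqref{1.eq} is invariant under $\phi\mapsto1-\phi$, and it conserves the mean value $\overline\phi=|\Omega|^{-1}\int_\Omega\phi dx$. By a {\em classical solution} we mean a $C^\infty$ solution with values in $(0,1)$.

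\subsection{Key ideas}

Classical solutions satisfy the energy equality
\begin{align}\label{1.E}
  \frac{dE}{dt}(\phi) + \int_\Omega M(\phi)|\na\mu|^2dx = 0, \quad
  E(\phi) = \int_\Omega\bigg(\frac12|(-\Delta)^{s/2}\phi|^2+f(\phi)\bigg)dx.
\end{align}
An oscillation of unit height on a ball of radius $r$ has gradient energy of order $r^{d-2s}$, so \eqref{1.E} does not control the continuity of $\phi$ if $2s<d$. Since the order of \eqref{1.eq} exceeds two, truncations of $\phi$ are not subsolutions, and the De Giorgi method does not apply directly.

The main task is to derive a bound for the spatial H\"older seminorm $[\phi]_\alpha$ with an exponent $\alpha$ that does not depend on $s$. If no such bound exists along a sequence $s\to0$, we rescale around a pair of points at which the seminorm is attained. This normalization makes the rescaled solutions equicontinuous in space, and on such functions, $(-\Delta)^s$ is close to the identity modulo constants. A localized form of \eqref{1.E} shows that no mass flows through the pure phases in the limit; here we use that $M(\phi)f'(\phi)^2$ is bounded. We obtain a nonconstant, slowly growing, ancient solution to a second-order equation $\pa_tu=\diver(a(u)\na u)$, and a Liouville theorem excludes it.

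The limit $s\to0$ is taken only at the blow-up scale, where the concave part of $f$ is negligible. For this reason, the admissible range of $s$ does not depend on $\theta$, on the initial datum, or on the time interval. On the original scale, the formal limit of \eqref{1.eq} is a forward--backward diffusion equation when $\theta>5$.

The second idea is that an exponent $\alpha>2s$ suffices to separate $\phi$ from the pure phases. If $\phi$ is of size $h$ on a ball of radius $r$, the ratio of the fractional term to the logarithmic term in $\na\mu$ is about $hr^{-2s}$. Near a zero of $\phi$, we have $h\le Cr^\alpha$, and the logarithmic term dominates. We turn this observation into the inequality
\begin{align}\label{1.coer}
  \int_\Omega\sigma(\phi)\phi^{-p-2}\na\phi\cdot\na\mu dx
  \ge \frac14\int_\Omega\phi^{-p-2}|\na\phi|^2dx - C\int_\Omega\phi^{-p}dx,
\end{align}
where $p\ge0$ and $C$ depends on $\phi$ only through $[\phi]_\alpha$. It controls all negative powers of $\phi$ and, combined with the H\"older bound, the minimum of $\phi$.

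\subsection{Main results}

Uniqueness will be shown in the following class, which is the fractional analog of the class used in \cite{ElGa96}. Let $S$ be given by $S''=1/M$ and $S(1/2)=S'(1/2)=0$.

\begin{definition}[Weak entropy solution]\label{def}
A function $\phi\in C([0,T];L^2(\Omega))\cap L^2(0,T;H^{1+s}(\Omega))$ with $0\le\phi\le1$ and $\phi(0)=\phi_0$ is a {\em weak entropy solution} to \eqref{1.eq}--\eqref{1.ic} if, for all smooth $\xi$ and all $\tau\in(0,T]$,
\begin{align}
  \int_\Omega\phi\xi dx\Big|_0^\tau - \int_0^\tau\int_\Omega\phi\pa_t\xi dxdt
  &= -\int_0^\tau\langle M(\phi)\na\xi,\na\mu\rangle dt, \label{1.weak} \\
  \int_\Omega S(\phi(\tau))dx + \int_0^\tau\langle\na\phi,\na\mu\rangle dt
  &\le \int_\Omega S(\phi_0)dx, \label{1.ent}
\end{align}
where we abbreviate
$$
  \langle Z,\na\mu\rangle = \int_\Omega(-\Delta)^{s/2}Z\cdot(-\Delta)^{s/2}\na\phi dx
  + \int_{\{0<\phi<1\}}f''(\phi)Z\cdot\na\phi dx.
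$$
\end{definition}

\begin{theorem}[Global classical solutions]\label{main}
For every $d\ge1$ and $n\ge1$, there exists $s_0=s_0(d,n)>0$ with the following property. Let $0<s\le s_0$, $\theta\ge0$, and let $\phi_0\in C^\infty(\Omega)$ satisfy $0<\phi_0<1$. Then \eqref{1.eq}--\eqref{1.ic} has a classical solution $\phi$ on $\Omega\times[0,\infty)$. Moreover:
\begin{enumerate}[\rm (i)]
\item There exists $\delta>0$ such that $\delta\le\phi\le1-\delta$ in $\Omega\times[0,\infty)$.
\item Every weak entropy solution with datum $\phi_0$ coincides with $\phi$.
\item As $t\to\infty$, $\phi(t)$ converges in $C^\infty(\Omega)$ to a steady state with constant chemical potential.
\end{enumerate}
\end{theorem}

The theorem rests on an a priori estimate in which the initial datum does not appear.

\begin{theorem}[Universal H\"older estimate]\label{thm.hol}
For every $d\ge1$ and $n\ge1$, there exist $\alpha\in(0,1/4]$ and $s_0\in(0,\alpha/4]$ such that, for $0<s\le s_0$ and $\theta\ge0$, every classical solution to \eqref{1.eq} on $\Omega\times[0,T]$ satisfies
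\begin{align}\label{1.hol}
  [\phi(t)]_\alpha \le C(d,n,s,\theta)\min\{t,1\}^{-\alpha/2}\quad\mbox{for }0<t\le T.
\end{align}
\end{theorem}

This estimate also allows for rough data that contain pure phases.

\begin{theorem}[Finite-energy data]\label{thm.rough}
Let $0<s\le s_0$, $\theta\ge0$, and let $\phi_0\in H^s(\Omega)$ satisfy $0\le\phi_0\le1$ and $0<\overline\phi_0<1$. There exist $\phi\in C([0,\infty);L^2(\Omega))\cap L^\infty(0,\infty;H^s(\Omega))$ and $J\in L^2(\Omega\times(0,\infty))$ such that $0\le\phi\le1$, $\phi(0)=\phi_0$, $\phi$ is continuous for $t>0$ and satisfies \eqref{1.hol}, and
$$
  \pa_t\phi=\diver J, \quad J=M(\phi)\na\mu\ \mbox{ in }\{0<\phi<1\}, \quad J=0\ \mbox{ elsewhere}.
$$
If $n=1$, then $\phi$ is a classical solution for $t>0$, and for all $\tau>0$ and $k\in\N$,
$$
  \delta\le\phi(t)\le1-\delta, \quad \|\phi(t)\|_{H^k(\Omega)}\le C\quad\mbox{for }t\ge\tau,
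$$
where $\delta>0$ and $C$ depend on $\phi_0$ only through $\overline\phi_0$.
\end{theorem}

By even reflection, the theorems cover rectangular boxes with no-flux boundary conditions and the spectral Neumann operator of \cite{JuLi24b}; in Theorem \ref{main}, the reflected datum has to be smooth.

The results have the following limitations. The number $s_0$ comes from a compactness argument and is not explicit. In particular, we do not reach the range $s\ge1/2$ of \cite{JuLi24b}. We do not treat the coupling to the solute, whose limit problem is a system for which we have no Liouville theorem. Finally, the degeneracy of $M$ is used in the proof, and nondegenerate mobilities are not covered. Some restriction on $s$ is plausible, at least for $n=1$: computations and asymptotic analysis indicate finite-time rupture for the fourth-order thin-film equation with linear mobility \cite{ABB96}.

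\subsection{State of the art}

Weak solutions to the local Cahn--Hilliard equation with degenerate mobility in several dimensions were constructed in \cite{ElGa96}; see \cite{CGR26} for a recent existence result and a review. For constant mobility and the Flory--Huggins potential, strict separation is known in two dimensions, both for the local \cite{MiZe04} and the fractional energy \cite{GGG23}. Uniqueness and regularity for the local equation with a nonconstant, nondegenerate mobility were obtained in \cite{CGGG25}, again in two dimensions.

For the nonlocal equation of \cite{GiLe97} with a regular kernel and degenerate mobility, uniqueness was proved in \cite{GaZa03} and strict separation in \cite{LoPe11}; see \cite{Poi25} for constant mobility in three dimensions. These are the results closest to ours. In that equation, the nonlocal term is of lower order and truncation methods apply, whereas it is the leading term in \eqref{1.eq}. Fractional thin-film equations, which correspond to $f=0$ and $M(\phi)=\phi^n$, were studied at the level of weak solutions in \cite{ImMe11,SeVa20}. To our knowledge, Theorem \ref{main} is the first large-data global regularity result for a degenerate fractional Cahn--Hilliard equation in several dimensions.

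Several of our tools are known from other settings. Blow-up at the extremal pair of a H\"older seminorm is used in \cite{NTTV10,Sim97}, and regularity is transferred from a limit equation to nearby nonlocal equations in \cite{CaSi11}. Section \ref{sec.liou} consists of variants of the intrinsic scaling arguments of \cite{DiFr85} and, for two degeneracies, \cite{Urb01}; we give the proofs since we need an exponent that is uniform over a family of equations. Deducing positivity from a singular entropy and a H\"older bound is an idea of Bernis and Friedman \cite{BeFr90}. The time-dependent exponent in Lemma \ref{lem.inst} follows Gross \cite{Gro75}. Weak--strong uniqueness for degenerate Cahn--Hilliard systems was studied by relative entropy and energy methods in \cite{HJT24}.

\medskip
Section \ref{sec.fract} contains the estimates for the fractional Laplacian, including \eqref{1.coer}. The Liouville theorem is proved in Section \ref{sec.liou} and Theorem \ref{thm.hol} in Section \ref{sec.lim}. We derive the separation from the pure phases in Section \ref{sec.sep} and complete the proofs of Theorems \ref{main} and \ref{thm.rough} in Section \ref{sec.glob}.


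\section{The spectral-fractional Laplacian}\label{sec.fract}

We identify functions on $\Omega$ with periodic functions on $\R^d$ and set $[v]_\alpha=\sup_{x\neq y}|v(x)-v(y)|/|x-y|^\alpha$. The operator $A=(-\Delta)^s$ is the Fourier multiplier with symbol $|\xi|^{2s}$. Throughout the paper, $0<4s\le\alpha\le1/4$.

Fix a radial function $0\le\eta\in C_0^\infty(B_1)$ with unit integral and set $\eta_r=r^{-d}\eta(\cdot/r)$. Comparing the symbols, we find that
$$
  Av = \gamma_s\int_0^\infty(v-\eta_r*v)\frac{dr}{r^{1+2s}}, \quad
  \frac{1}{\gamma_s} = \int_0^\infty(1-\widehat\eta(re_1))\frac{dr}{r^{1+2s}}.
$$
Since $0\le1-\widehat\eta(re_1)\le Cr^2$ and $\widehat\eta$ decays rapidly, $1/\gamma_s=1/(2s)+O(1)$ as $s\to0$. The formula also shows that $A$ is bounded from $C^{\alpha'}(\Omega)$ to $C^0(\Omega)$ for $\alpha'>2s$. For $\rho>0$, we split $A$ into a near, a local, and a far part, $A=N_\rho+\Lambda_\rho-F_\rho$, where
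\begin{align}\label{2.split}
  N_\rho v = \gamma_s\int_0^\rho(v-\eta_r*v)\frac{dr}{r^{1+2s}}, \quad
  \Lambda_\rho = \frac{\gamma_s}{2s\rho^{2s}}, \quad
  F_\rho v = \gamma_s\int_\rho^\infty\eta_r*v\frac{dr}{r^{1+2s}}.
\end{align}
The operator $N_\rho$ is symmetric, and $\Lambda_1\to1$ as $s\to0$. We also use the weight $\varpi(x)=\exp(-\sqrt{1+|x|^2})$, whose derivatives are bounded by multiples of $\varpi$.

\begin{lemma}[Estimates for small $s$]\label{lem.small}
There exists $C=C(d,\alpha)$ such that every smooth periodic function $v$ with $[v]_\alpha\le2$ satisfies
$$
  |N_1v|+|\na F_1v|\le Cs, \quad
  \big|\na\big(N_1(\varpi v)-\varpi N_1v\big)\big|\le Cs\varpi(1+|v|).
$$
\end{lemma}

\begin{proof}
The first bound follows from $\gamma_s\le Cs$, $|v-\eta_r*v|\le2r^\alpha$, and $|\na\eta_r*v|\le Cr^{\alpha-1}$. The gradient in the second bound equals
$$
  \gamma_s\int_0^1\int_{\R^d}k_r(x,y)v(y)dy\frac{dr}{r^{1+2s}}, \quad
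  k_r(x,y)=\na_x\big(\eta_r(x-y)(\varpi(x)-\varpi(y))\big).
$$
The kernel vanishes for $|x-y|\ge r$, and $|k_r(x,y)|\le Cr^{-d}\varpi(x)$. Furthermore, $\int k_r(x,y)dy=\na(\varpi-\eta_r*\varpi)(x)$ is bounded by $Cr\varpi(x)$. Writing $v(y)=(v(y)-v(x))+v(x)$, we bound the inner integral by $C\varpi(x)(r^\alpha+r|v(x)|)$. It remains to integrate over $r$.
\end{proof}

\begin{lemma}[Weighted coercivity]\label{lem.coer}
Let $L$, $p_0>0$. There exists $C=C(d,s,\alpha,\theta,L,p_0)$ such that \eqref{1.coer} holds for all $0\le p\le p_0$ and all smooth $\phi:\Omega\to(0,1)$ with $[\phi]_\alpha\le L$, where $\mu=A\phi+f'(\phi)$.
\end{lemma}

\begin{proof}
We set
$$
  Y=\na\phi, \quad b=(1-\phi)\phi^{-p-1}, \quad g=\int_1^\phi z^{-p/2-1}dz, \quad
  D=\int_\Omega|\na g|^2dx=\int_\Omega\phi^{-p-2}|Y|^2dx.
$$
By \eqref{2.split} and $f''=1/\sigma-\theta$, the left-hand side of \eqref{1.coer} equals
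\begin{align}\label{2.dec}
  D + (\Lambda_\rho-\theta)\int_\Omega b|Y|^2dx + \int_\Omega bY\cdot N_\rho Ydx
  - \int_\Omega bY\cdot\na F_\rho\phi dx.
\end{align}
We claim that, whenever $\delta:=Lr^\alpha\le1$,
\begin{align}\label{2.claim}
  \int_\Omega bY\cdot(Y-\eta_r*Y)dx \ge -C(d,p_0)\delta D.
\end{align}
For the proof, we write $b=b_\delta+(b-b_\delta)$ with $b_\delta=(1-\phi)\max\{\phi,\delta\}^{-p-1}$.

If $|x-y|\le r$, then $|\phi(x)-\phi(y)|\le\delta$, so the values of $\max\{\phi,\delta\}$ at $x$ and $y$ differ at most by a factor of two. This gives $|b_\delta(x)-b_\delta(y)|\le C\delta\phi(x)^{-p-2}$. Because of $Y\cdot(Y-\eta_r*Y)\ge\frac12(|Y|^2-\eta_r*|Y|^2)$, we obtain
$$
  \int_\Omega b_\delta Y\cdot(Y-\eta_r*Y)dx
  \ge \frac12\int_\Omega(b_\delta-\eta_r*b_\delta)|Y|^2dx \ge -C\delta D.
$$

The function $b-b_\delta$ lies between $0$ and $\phi^{-p-1}$ and vanishes where $\phi\ge\delta$. Hence,
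\begin{align}\label{2.thin}
  \int_\Omega(b-b_\delta)Y\cdot(Y-\eta_r*Y)dx
  \ge -\int_{\{\phi<\delta\}}|\na g|\phi^{-p/2}|\na\eta_r*\phi|dx.
\end{align}
Let $\phi(x)<\delta$, $|x-y|\le r$, and $e=|\phi(y)-\phi(x)|\le\delta$. The interval between $\phi(x)$ and $\phi(y)$ contains a subinterval of length $\min\{e,\phi(x)\}\ge e\phi(x)/\delta$ on which $z\le2\phi(x)$. Integrating $z^{-p/2-1}$ over it shows that
$$
  \phi(x)^{-p/2}|\phi(y)-\phi(x)| \le 2^{p/2+1}\delta|g(y)-g(x)|.
$$
Since $\na\eta_r$ has zero integral, it follows for such $x$ that
$$
  \phi(x)^{-p/2}|\na\eta_r*\phi(x)| \le C\delta\int_{B_r}|\na\eta_r(z)||g(x-z)-g(x)|dz.
$$
The $L^2(\Omega)$ norm of the right-hand side is at most $C\delta D^{1/2}$. Thus, \eqref{2.thin} is bounded from below by $-C\delta D$, which proves \eqref{2.claim}.

By \eqref{2.claim}, the third term in \eqref{2.dec} is at least $-CL\rho^{\alpha-2s}D$ if $L\rho^\alpha\le1$. We fix $\rho$ so small that this is at least $-D/2$ and that $\Lambda_\rho\ge\theta$. Then $|\na F_\rho\phi|\le C$, and Young's inequality bounds the last integral in \eqref{2.dec} by $D/4+C\int_\Omega\phi^{-p}dx$.
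\end{proof}


\section{A Liouville theorem}\label{sec.liou}

We consider continuous functions $u\ge0$ on $\R^d\times(-\infty,0]$ that solve
\begin{align}\label{3.eq}
  \pa_tu=\Delta\Phi(u), \quad \Phi(u)=\int_0^ua(z)dz,
\end{align}
in the sense of distributions, with $\na\Phi(u)$ square integrable on bounded sets. By the chain rule of \cite{AlLu83}, we may test \eqref{3.eq} with monotone Lipschitz functions of $\Phi(u)$, multiplied by a cutoff function. We introduce the cylinders
$$
  Q(R,H)=B_R\times(-R^2/a(H),0]
$$
and say that a level $H>0$ is {\em $C_*$-regular} if $a(H)>0$ and
$$
  0\le a\le C_*a(H)\ \mbox{ on }[0,H], \quad a\ge a(H)/C_*\ \mbox{ on }[H/8,H].
$$

\begin{lemma}[Lower bound]\label{lem.dg}
There exists $\nu=\nu(d,C_*)>0$ such that, if $H$ is $C_*$-regular and $|\{u<H/2\}\cap Q(R,H)|\le\nu|Q(R,H)|$, then $u\ge H/4$ in $Q(R/2,H)$.
\end{lemma}

\begin{proof}
By scaling, we may assume that $R=H=a(H)=1$. Let $k_i=(1+2^{-i})/4$, $Q_i=Q(2k_i,1)$, and $m_i=|\{u<k_i\}\cap Q_i|$. Let $\zeta_i$ be a cutoff function that equals one in $Q_{i+1}$ and vanishes near the parabolic boundary of $Q_i$. We set
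$$
  y_i=(\Phi(k_i)-\Phi(u))_+, \quad Y_i=\int_u^\infty(\Phi(k_i)-\Phi(z))_+dz.
$$
The bounds on $a$ give $y_i^2\le C(k_i-u)_+^2\le CY_i\le C1_{\{u<k_i\}}$. Therefore, the test function $-y_i\zeta_i^2$ yields
$$
  \sup_t\int(y_i\zeta_i)^2dx+\iint|\na(y_i\zeta_i)|^2dxdt\le C4^im_i.
$$
We have $y_i\ge c2^{-i}$ where $u<k_{i+1}$, so the parabolic Sobolev embedding into $L^{2+4/d}$ implies that $m_{i+1}\le C^{i+1}m_i^{1+2/d}$. Hence, $m_i\to0$ if $m_0$ is small enough.
\end{proof}

\begin{lemma}[Oscillation decay]\label{lem.osc}
Let all levels in $(0,H]$ be $C_*$-regular, and let $u\le H$ in $Q(R,H)$. There exist $C$, $\alpha_0>0$, depending only on $d$ and $C_*$, such that
$$
  \osc_{B_r}u(\cdot,0)\le CH(r/R)^{\alpha_0}\quad\mbox{for }0<r\le R.
$$
\end{lemma}

\begin{proof}
If the hypothesis of Lemma \ref{lem.dg} holds, then $H/4\le u\le H$ in $Q(R/2,H)$. After scaling, \eqref{3.eq} is uniformly parabolic in this cylinder, and the claim is the De Giorgi--Nash--Moser estimate.

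Otherwise, we scale to $R=H=a(H)=1$. The function $w=1-\max\{u,1/2\}$ is a nonnegative supersolution in $Q(1,1)$ to the uniformly parabolic equation $\pa_tw=\diver(a(\max\{u,1/2\})\na w)$. It equals $1/2$ on a set of measure at least $\nu|Q(1,1)|$. For some $\eps=\eps(d,\nu)$, the part of this set in $B_{1-\eps}\times(-1+\eps,-\eps)$ has measure at least $\nu|Q(1,1)|/2$. The weak Harnack inequality \cite{Mos64,Tru68} gives $w\ge c$ in $Q(\rho,1)$, where $c$, $\rho\in(0,1/2)$ depend only on $d$ and $C_*$. In the original variables,
$$
  u\le H_1:=(1-c)H\quad\mbox{in }Q(R_1,H_1)\subset Q(\rho R,H), \quad R_1:=\rho C_*^{-1/2}R.
$$
We repeat this alternative. The levels and radii decrease geometrically until the first case occurs, if it ever does. This proves the lemma.
\end{proof}

\begin{lemma}[Liouville theorem]\label{lem.liou}
There exists $\alpha_0=\alpha_0(d,n)>0$ such that $u(\cdot,0)$ is constant in each of the following cases:
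\begin{enumerate}[\rm (a)]
\item $a(z)=\lambda z^n+(1-\lambda)z^{n-1}$ with $0\le\lambda\le1$, and $\sup_{B_R\times(-R^2,0]}u=o(R^{\alpha_0})$ as $R\to\infty$;
\item $a(z)=\sigma(z)^n$ and $0\le u\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) All levels are $8^n$-regular, and $a(H)\ge1$ for $H\ge1$. We apply Lemma \ref{lem.osc} with $H=1+\sup_{B_R\times(-R^2,0]}u$ and let $R\to\infty$.

(b) We first show that $u$ stays away from one of the values $0$ and $1$. Let $L\ge1$, $0<\delta<1/4$, and $T=1/a(\delta)\ge\delta^{-n}$. We define
$$
  \beta(z)=\int_{1/2}^z\frac{1_{[\delta,1-\delta]}}{\sigma}, \quad
  \psi(z)=\int_{1/2}^z\frac{1_{[\delta,1-\delta]}}{\sigma^{n+2}}, \quad
  \Psi(z)=\int_{1/2}^z\psi, \quad \Xi(z)=\int_{1/2}^z\psi a.
$$
Since $|\psi|\le C\max\{\sigma,\delta\}^{-n-1}$, we have $0\le\Psi\le C\delta^{-n}$ and $0\le\Xi\le C|\log\delta|$ on $[0,1]$. For $0\le\zeta\in C_0^\infty(\R^d)$ with $\zeta=1$ in $B_L$, the test function $\psi(u)\zeta$ gives
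$$
  \frac{d}{dt}\int\Psi(u)\zeta dx+\int|\na\beta(u)|^2\zeta dx=\int\Xi(u)\Delta\zeta dx.
$$
Averaging over $(-2T,-T)$, we find a time $t_0$ in this interval at which $\int_{B_L}|\na\beta(u)|^2dx\le C(L)|\log\delta|$. After replacing $u$ by $1-u$ if necessary, the mean value of $\beta(u(t_0))$ over $B_L$ is nonnegative. As $\beta(u)\le-c|\log\delta|$ where $u\le\delta$, the Poincar\'e inequality implies that
\begin{align}\label{3.meas}
  \int_{\{u(t_0)<\delta\}}\varpi dx\le\eps:=\frac{C(L)}{|\log\delta|}+\int_{\{|x|>L\}}\varpi dx.
\end{align}

Next, let $y=(\Phi(\delta)-\Phi(u))_+$ and $Y=\int_u^1(\Phi(\delta)-\Phi(z))_+dz$. Since $a\le a(\delta)$ on $[0,\delta]$, we have $y^2\le2a(\delta)Y$. The test function $-y\varpi$, with an additional cutoff that is removed afterwards, shows that
$$
  \frac{d}{dt}\int Y\varpi dx\le C\int y^2\varpi dx\le\frac{C}{T}\int Y\varpi dx.
$$
Moreover, $Y\le\delta\Phi(\delta)1_{\{u<\delta\}}$, and $Y\ge c\delta\Phi(\delta)$ where $u<\delta/2$. Gronwall's lemma and \eqref{3.meas} give $|\{u(t)<\delta/2\}\cap B_1|\le C(d,n)\eps$ for $-T\le t\le0$. We choose first $L$ large and then $\delta$ small, both depending only on $d$ and $n$. Since $\delta$ is $8^n$-regular, Lemma \ref{lem.dg} yields $u\ge\delta/4$ in $Q(1/2,\delta)$.

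We apply this argument to $u(Rx,R^2t)$ and let $R\to\infty$. One of the inequalities $u\ge\delta/4$ and $u\le1-\delta/4$ then holds everywhere, and by symmetry we may assume the second one. All levels in $(0,1-\delta/4]$ are $C_*$-regular for some $C_*$. Lemma \ref{lem.osc} with $H=1-\delta/4$ and $R\to\infty$ concludes the proof.
\end{proof}


\section{The limit $s\to0$}\label{sec.lim}

In this section, we prove Theorem \ref{thm.hol}. With $\alpha_0$ from Lemma \ref{lem.liou}, we fix $\alpha\in(0,1/4]$ such that
\begin{align}\label{4.alpha}
  2\alpha<\alpha_0, \quad n\alpha\le1/2.
\end{align}

\subsection{Rescaled solutions}

Suppose that no $s_0$ as in the theorem exists. Then there are $s_j\to0$ and $\theta_j\ge0$ such that, for each fixed $j$, the quantity
$$
  K=\max_{0\le t\le T}\min\{t,1\}^{\alpha/2}[\phi(t)]_\alpha
$$
is unbounded over the classical solutions with parameters $(s_j,\theta_j)$ on all tori and time intervals. We select a solution $\phi_j$ whose value $K_j$ is so large that
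\begin{align}\label{4.K}
  K_j\ge j, \quad (1+\theta_j)K_j^{-2s_j/\alpha}\le1/j.
\end{align}
Since $\phi_j$ is smooth and periodic, the maximum is attained at a time $t_j>0$ and at points $x_j\neq y_j$. We set
$$
  L_j=[\phi_j(t_j)]_\alpha, \quad r_j=|x_j-y_j|, \quad \omega_j=L_jr_j^\alpha\le1, \quad z_j=\phi_j(x_j,t_j).
$$
By symmetry, we may assume that $z_j\le1/2$. It follows from $r_j\le K_j^{-1/\alpha}$ and \eqref{4.K} that $(1+\theta_j)r_j^{2s_j}\to0$. Furthermore, let
$$
  h_j=z_j+\omega_j, \quad \kappa_j=h_j^nr_j^{-2s_j}+h_j^{n-1}, \quad
  \lambda_j=\frac{h_j}{h_j+r_j^{2s_j}}, \quad b_j=\frac{\omega_j}{h_j}.
$$
The number $\kappa_j$ is the size of the diffusivity at scale $r_j$. We define
$$
  v_j(x,t)=\frac{1}{\omega_j}\big(\phi_j(x_j+r_jx,t_j+r_j^2t/\kappa_j)-z_j\big)
  \quad\mbox{for }x\in\R^d,\ -\frac{t_j\kappa_j}{2r_j^2}\le t\le0.
$$
These time intervals exhaust $(-\infty,0]$, because
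$$
  \frac{t_j\kappa_j}{r_j^2}\ge t_j\omega_j^{n-2/\alpha}L_j^{2/\alpha}\ge t_jL_j^{2/\alpha}\ge K_j^{2/\alpha}\to\infty.
$$
The choice of $t_j$, $x_j$, and $y_j$ implies that
\begin{align}\label{4.norm}
  [v_j(t)]_\alpha\le2, \quad v_j(0,0)=0, \quad \max_{|x|=1}|v_j(x,0)|=1.
\end{align}

The function $v_j$ takes values in the interval $I_j$ on which both factors of
$$
  \sigma_j(v):=\frac{\sigma(z_j+\omega_jv)}{h_j}=(1-b_j+b_jv)(1-z_j-\omega_jv)
$$
are positive. Along a subsequence, $(z_j,\omega_j,b_j,\lambda_j)\to(z,\omega,b,\lambda)$. We denote by $\sigma_\infty$ and $I$ the corresponding polynomial and open interval, and we fix $v_*\in I$. Then $v_*\in I_j$ for large $j$. A computation using \eqref{2.split} with $\rho=1$ transforms \eqref{1.eq} into
\begin{align}\label{4.eq}
  \pa_tv_j=\diver J_j, \quad J_j=\sigma_j(v_j)^n(\na q_j-\lambda_j\na F_1v_j), \quad
  q_j=\lambda_jN_1v_j+P_j'(v_j),
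\end{align}
where $P_j(v_*)=P_j'(v_*)=0$ and
$$
  P_j''=\lambda_j\ell_j+\frac{1-\lambda_j}{\sigma_j}, \quad \ell_j=\Lambda_1-\theta_jr_j^{2s_j}\to1.
$$
Here, $N_1$, $\Lambda_1$, and $F_1$ are taken with $s=s_j$.

\subsection{Estimates uniform in $j$}

\begin{lemma}[Local energy estimate]\label{lem.loc}
Let $0<T\le H$ and $|v_j(0,t)|\le H$ for $-T\le t\le0$. There exists $C(H)>0$ such that, for all large $j$,
\begin{align}\label{4.loc}
  \int_{-T}^0\int_{\R^d}\varpi\sigma_j(v_j)^n|\na q_j|^2dxdt\le C(H).
\end{align}
\end{lemma}

\begin{proof}
The function $\sigma_j$ is concave, $0<\sigma_j(v)\le1+|v|$ in $I_j$, and $\sigma_j(v_*)\to\sigma_\infty(v_*)>0$. Between $v_*$ and $v\in I_j$, it lies above its chord. Integrating $1/\sigma_j$ once and twice, we infer that
$$
  |P_j'(v)|\le C(1+|v|)\big(1+\log_+(1/\sigma_j(v))\big), \quad |P_j(v)|\le C(1+|v|)^2.
$$
The degeneracy of the mobility absorbs the logarithm. Together with Lemma \ref{lem.small}, we obtain
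\begin{align}\label{4.q}
  \sigma_j(v_j)^nq_j^2\le C(1+|v_j|)^{n+2}.
\end{align}
By \eqref{4.norm}, $|v_j|\le H+2|x|^\alpha$. Hence, the localized energy
$$
  E_j=\int_{\R^d}\varpi\bigg(\frac{\lambda_j}{2}v_jN_1v_j+P_j(v_j)\bigg)dx
$$
satisfies $|E_j|\le C(H)$ on $[-T,0]$. With $R_j=N_1(\varpi v_j)-\varpi N_1v_j$, the symmetry of $N_1$ and \eqref{4.eq} give
$$
  \frac{dE_j}{dt}=\int_{\R^d}\pa_tv_j\bigg(\varpi q_j+\frac{\lambda_j}{2}R_j\bigg)dx
  =-\int_{\R^d}J_j\cdot\bigg(\varpi\na q_j+q_j\na\varpi+\frac{\lambda_j}{2}\na R_j\bigg)dx.
$$
We insert $J_j$ and use Lemma \ref{lem.small} and Young's inequality:
$$
  \frac{dE_j}{dt}+\frac12\int_{\R^d}\varpi\sigma_j(v_j)^n|\na q_j|^2dx
  \le C\int_{\R^d}\varpi\sigma_j(v_j)^n\big(q_j^2+(1+|v_j|)^2\big)dx.
$$
The right-hand side is at most $C(H)$ by \eqref{4.q}, and an integration in time proves the lemma.
\end{proof}

\subsection{The limit equation}

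On $\overline{I}$, we set $a_\infty=\lambda\sigma_\infty^n+(1-\lambda)\sigma_\infty^{n-1}$ and $\Phi_\infty(v)=\int_0^va_\infty$.

\begin{lemma}[Convergence of $v_j$]\label{lem.conv}
A subsequence of $(v_j)$ converges locally uniformly in $\R^d\times(-\infty,0]$ to a solution $v$ to $\pa_tv=\Delta\Phi_\infty(v)$ with values in $\overline{I}$ and with $\na\Phi_\infty(v)$ square integrable on bounded sets. For all large $R$,
\begin{align}\label{4.growth}
  |v|\le7R^\alpha\quad\mbox{in }B_R\times[-R,0].
\end{align}
\end{lemma}

\begin{proof}
Fix a large number $H$ and let $T_j\in(0,H]$ be maximal such that $|v_j(0,t)|\le H$ on $[-T_j,0]$. By Lemma \ref{lem.loc}, $(J_j)$ is bounded in $L^2(B_R\times(-T_j,0))$ for every $R$. For $0<r<1$, \eqref{4.norm} and \eqref{4.eq} imply that
\begin{align}\label{4.time}
  |v_j(x,t)-v_j(x,t')|\le4r^\alpha+\|\na\eta_r\|_{L^2}\|J_j\|_{L^2(B_1(x)\times(-T_j,0))}|t-t'|^{1/2}.
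\end{align}
Thus, the functions $v_j(x,\max\{t,-T_j\})$ are locally equicontinuous. Along a subsequence, $T_j\to T_\infty$, these functions converge locally uniformly to some $v$, and $\sigma_j(v_j)^{n/2}\na q_j1_{\{t>-T_j\}}\rightharpoonup Z$ weakly in $L^2$ on bounded sets. By Lemma \ref{lem.small}, $\na F_1v_j\to0$ and $N_1v_j\to0$ uniformly. Consequently,
$$
  \pa_tv=\diver J\quad\mbox{for }t>-T_\infty, \quad\mbox{where }J=\sigma_\infty(v)^{n/2}Z.
$$
In particular, $J=0$ where $v\in\pa I$. In the open set $\{v\in I\}$, we have $q_j\to P'(v)$ locally uniformly, where $P''=\lambda+(1-\lambda)/\sigma_\infty>0$. Hence, $Z=\sigma_\infty(v)^{n/2}\na P'(v)$ and $J=\na\Phi_\infty(v)$ in this set. For $[v_-,v_+]\subset I$, it follows that
$$
  \na\Phi_\infty(\min\{v_+,\max\{v_-,v\}\})=J1_{\{v_-<v<v_+\}}\quad\mbox{in }\R^d\times(-T_\infty,0).
$$
Letting $[v_-,v_+]$ increase to $I$, we conclude that $\na\Phi_\infty(v)=J$ everywhere.

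It remains to control the growth. The average $m(t)=\eta_R*v(0,t)$ satisfies $|m(0)|\le2R^\alpha$ and $|v-m|\le4R^\alpha$ in $B_R$. Since $|\Phi_\infty(v)|\le(1+|v|)^{n+1}$, the limit equation and \eqref{4.alpha} give
$$
  |m'(t)|\le C(d,n)R^{(n+1)\alpha-2}\le C(d,n)R^{\alpha-3/2}\quad\mbox{as long as }|m(t)|\le3R^\alpha.
$$
For $R\ge R_0(d,n)$, the bound $|m|\le3R^\alpha$ therefore persists for $|t|\le\min\{R,T_\infty\}$. This proves \eqref{4.growth} for $t\ge-T_\infty$. With $R=H$, we obtain $|v(0,-T_\infty)|\le7H^\alpha<H$. The maximality of $T_j$ then forces $T_j=H$ for large $j$. A diagonal argument as $H\to\infty$ ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.hol}]
By \eqref{4.norm}, $v(\cdot,0)$ is not constant. By \eqref{4.growth}, $|v|\le7R^{2\alpha}$ in $B_R\times[-R^2,0]$ for large $R$. There are three cases.

If $b=0$, then $\omega=0$ and $\sigma_\infty=1-z\ge1/2$. Thus, $v$ is an ancient solution to a heat equation with sublinear growth, so it is constant.

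If $b>0$ and $\omega=0$, then $h_j\to0$ and $z=0$. The function $u=1-b+bv\ge0$ satisfies the assumptions of Lemma \ref{lem.liou} (a), since $2\alpha<\alpha_0$.

If $\omega>0$, then $\lambda=1$, since $r_j^{2s_j}\to0$. After a rescaling of time, $u=z+\omega v$ satisfies the assumptions of Lemma \ref{lem.liou} (b).

In each case, $v(\cdot,0)$ is constant, which is a contradiction.
\end{proof}


\section{Separation from the pure phases}\label{sec.sep}

From now on, $\alpha$ and $s\le s_0$ are as in Theorem \ref{thm.hol}, and constants may depend on $d$, $n$, $s$, $\theta$, and $\Omega$. We fix $p_0>d/\alpha$. If $[\phi]_\alpha\le L$ and $\min\phi=\eps$ is small, then $\phi\le2\eps$ in a ball of radius $(\eps/L)^{1/\alpha}$, and
\begin{align}\label{5.min}
  \int_\Omega\phi^{-p_0}dx\ge c(L)\eps^{d/\alpha-p_0}.
\end{align}
A bound for this integral therefore gives a positive lower bound for $\phi$.

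\begin{lemma}[Propagation of separation]\label{lem.prop}
Let $\phi$ be a classical solution on $\Omega\times[0,T)$ with $T<\infty$. Then $\delta\le\phi\le1-\delta$ in $\Omega\times[0,T)$ for some $\delta>0$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm.hol} and the smoothness near $t=0$, $[\phi(t)]_\alpha$ is bounded on $[0,T)$. Let $G''(z)=\sigma(z)^{1-n}z^{-p_0-2}$ and $G(1/2)=G'(1/2)=0$. Since $n\ge1$, we have $G''(z)\ge z^{-p_0-2}$ and hence $z^{-p_0}\le C(1+G(z))$ in $(0,1)$. Lemma \ref{lem.coer} gives
$$
  \frac{d}{dt}\int_\Omega G(\phi)dx=-\int_\Omega\sigma(\phi)\phi^{-p_0-2}\na\phi\cdot\na\mu dx
  \le C\int_\Omega(1+G(\phi))dx.
$$
The lower bound follows from Gronwall's lemma and \eqref{5.min}, and the upper bound by symmetry.
\end{proof}

\begin{lemma}[Instantaneous separation]\label{lem.inst}
Let $n=1$ and $\tau>0$. There exists $\delta=\delta(\tau,\overline\phi_0)>0$ such that every classical solution satisfies $\delta\le\phi(t)\le1-\delta$ for $t\ge4\tau$.
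\end{lemma}

\begin{proof}
In this proof, $dx$ is normalized to a probability measure. Fix $t_*\ge4\tau$. On $[t_*-3\tau,t_*]$, Theorem \ref{thm.hol} bounds $[\phi]_\alpha$ in terms of $\tau$, so \eqref{1.coer} holds with a constant independent of the solution. For $p=0$, it reads
$$
  \frac{dy}{dt}\le C-\frac14\int_\Omega|\na\log\phi|^2dx, \quad y=-\int_\Omega\log\phi dx\ge0.
$$
The set $\{\phi\ge\overline\phi_0/2\}$ has measure at least $\overline\phi_0/2$. The Poincar\'e inequality then gives $dy/dt\le C-cy^2$, and consequently $y(t_*-2\tau)\le C$, whatever the value of $y(t_*-3\tau)$.

For fixed $0<p\le p_0$ and $w=\phi^{-p/2}$, inequality \eqref{1.coer} implies that
$$
  \frac{d}{dt}\int_\Omega w^2dx\le-\frac1p\int_\Omega|\na w|^2dx+Cp\int_\Omega w^2dx.
$$
Now let $p=p(t)$ be increasing and set $Y=p^{-1}\log\int_\Omega\phi^{-p}dx$. Then
\begin{align}\label{5.Y}
  \frac{dY}{dt}\le C+\frac{p'\Ent(w^2)-\|\na w\|_{L^2}^2}{p^2\|w\|_{L^2}^2}, \quad
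  \Ent(w^2)=\int_\Omega w^2\log\frac{w^2}{\|w\|_{L^2}^2}dx.
\end{align}
We use the logarithmic Sobolev inequality on the torus in the two forms
$$
  \Ent(w^2)\le C_\Omega\|\na w\|_{L^2}^2, \quad
  \Ent(w^2)\le\eps\|\na w\|_{L^2}^2+C(\eps)\|w\|_{L^2}^2\quad\mbox{for }\eps>0.
$$
On $[t_*-2\tau,t_*-\tau]$, we let $p$ increase linearly from $0$ to $p_1=\min\{p_0/2,\tau/C_\Omega\}$. The first form shows that $dY/dt\le C$, and $Y\to y(t_*-2\tau)$ at the left endpoint. On $[t_*-\tau,t_*]$, we let $p$ increase linearly from $p_1$ to $p_0$. The second form with $\eps=\tau/p_0$ again bounds the right-hand side of \eqref{5.Y}, since $p\ge p_1$. Hence, $Y(t_*)\le C$, and we conclude by \eqref{5.min} and symmetry.
\end{proof}


\section{Global solutions}\label{sec.glob}

\subsection{Higher-order estimates}

As long as $\delta\le\phi\le1-\delta$, we can write \eqref{1.eq} as
\begin{align}\label{6.eq}
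  \pa_t\phi=\diver\big(M_\delta(\phi)\na A\phi+D_\delta(\phi)\na\phi\big).
\end{align}
Here, $M_\delta\ge c_0>0$ and $D_\delta$ are smooth on $\R$, bounded together with all derivatives, and equal to $M$ and $Mf''$ on $[\delta,1-\delta]$.

\begin{lemma}[Estimates in $H^k$]\label{lem.Hk}
Let $k\ge1$ and let $\phi$ be a smooth solution to \eqref{6.eq}, or to its Fourier--Galerkin approximation, with $\|\phi(t)\|_{C^\alpha}\le L$. There exist $c$, $C>0$, depending on $k$, $\delta$, and $L$, such that $y=\|\na^k\phi\|_{L^2}^2$ satisfies
\begin{align}\label{6.Hk}
  \frac{dy}{dt}+cy^{(k+1+s)/k}\le C.
\end{align}
\end{lemma}

\begin{proof}
Set $K=k+1+s$, $X=\|\phi\|_{H^K}$, and $Z=\na^{k+1}\phi$. Interpolation gives $\|Z\|_{L^2}\le CX^{(k+1)/K}$ and $y\le CX^{2k/K}$. We differentiate \eqref{6.eq} $k$ times and multiply by $\na^k\phi$:
$$
  \frac12\frac{dy}{dt}+\int_\Omega M_\delta(\phi)Z\cdot AZdx\le C\|Z\|_{L^2}^2+\|Z\|_{L^2}\|R\|_{L^2},
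$$
where $R$ collects the terms in which a derivative falls on a coefficient. The function $Z\cdot AZ-\frac12A|Z|^2$ is nonnegative, and its integral equals $\|A^{1/2}Z\|_{L^2}^2$. Since $AM_\delta(\phi)$ is bounded in terms of $L$,
$$
  \int_\Omega M_\delta(\phi)Z\cdot AZdx\ge c_0\|A^{1/2}Z\|_{L^2}^2+\frac12\int_\Omega|Z|^2AM_\delta(\phi)dx
  \ge cX^2-C\|Z\|_{L^2}^2-C.
$$
Each term of $R$ is a bounded function times a product of at least two derivatives of $\phi$, one of which may carry the operator $A$. Their orders $m_i$ satisfy $1\le m_i\le k+2s$ and $\sum_im_i\le k+1+2s$. Interpolating each Littlewood--Paley block between $L^\infty$ and $L^2$, we see that a factor of order $m_i$ is bounded in $L^{2/\vartheta_i}(\Omega)$ by $CX^{\vartheta_i}$ if $(m_i-\alpha)/(K-\alpha)<\vartheta_i\le1$. Because of
$$
  \sum_i\frac{m_i-\alpha}{K-\alpha}\le\frac{k+1+2s-2\alpha}{k+1+s-\alpha}<1,
$$
we can choose $\sum_i\vartheta_i=1$. Thus, $\|R\|_{L^2}\le CX$, and Young's inequality gives $dy/dt+cX^2\le C$.
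\end{proof}

\subsection{Existence and large-time behavior}

Let $\phi_0$ be smooth with $2\delta\le\phi_0\le1-2\delta$, and fix $k>d/2+1$. Since $H^k(\Omega)\hookrightarrow C^\alpha(\Omega)$, Lemma \ref{lem.Hk} and a continuity argument bound the Galerkin approximations of \eqref{6.eq} in $H^k(\Omega)$ on a time interval whose length depends only on $\delta$ and $\|\phi_0\|_{H^k}$. The same lemma bounds all higher norms on this interval. The limit is a smooth solution to \eqref{6.eq}. After shortening the interval by an amount controlled by these bounds, it takes values in $[\delta,1-\delta]$ and solves \eqref{1.eq}.

Let $[0,T^*)$ be a maximal interval of existence. If $T^*<\infty$, then Theorem \ref{thm.hol} and Lemmas \ref{lem.prop} and \ref{lem.Hk} show that $\phi$ stays separated and bounded in every $H^k(\Omega)$ up to $T^*$. It can then be continued, a contradiction. Hence, the classical solution is global.

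\begin{lemma}[Uniform separation]\label{lem.unif}
Every uniform limit $\psi$ of $\phi(t_j)$ with $t_j\to\infty$ satisfies $0<\psi<1$, and $A\psi+f'(\psi)$ is constant. Moreover, Theorem \ref{main} (i) holds.
\end{lemma}

\begin{proof}
By \eqref{1.E}, the dissipation is integrable on $(0,\infty)$. We can therefore choose $t_j'\in[t_j,t_j+1]$ such that $\int_\Omega M(\phi)|\na\mu|^2(t_j')dx\to0$, and we have $\|\phi(t_j')-\phi(t_j)\|_{H^{-1}}\to0$. By \eqref{1.hol}, $\phi(t_j')\to\psi$ in $C^{\alpha'}(\Omega)$ for all $\alpha'<\alpha$, so that $A\phi(t_j')\to A\psi$ uniformly.

The open set $\{0<\psi<1\}$ is nonempty, since $\psi$ is continuous and $0<\overline\psi<1$. Let $U$ be one of its components. The dissipation tends to zero, so $A\psi+f'(\psi)$ is constant in $U$. As $A\psi$ is bounded, so is $f'(\psi)$, and $\psi$ stays away from $0$ and $1$ in $U$. Thus, $U$ is also closed, and $U=\Omega$.

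The orbit is relatively compact in $C^0(\Omega)$ by \eqref{1.hol}. If (i) failed, some limit $\psi$ would attain the value $0$ or $1$, which we have excluded.
\end{proof}

We turn to statement (iii). By Lemmas \ref{lem.Hk} and \ref{lem.unif}, $\phi$ and $\mu$ are bounded in every $H^k(\Omega)$, uniformly in time. Let $\psi$ be a limit point and $k>d/2$. On functions with mean value $\overline\phi_0$, the gradient $\phi\mapsto\mu-\overline\mu$ of $E$ is analytic from a neighborhood of $\psi$ in $H^{k+2s}(\Omega)$ to the mean-free functions in $H^k(\Omega)$. Its derivative is a compact perturbation of the isomorphism $A$ and hence Fredholm of index zero. Under these conditions, the {\L}ojasiewicz--Simon inequality \cite{FeMa20} states that
$$
  |E(\phi)-E(\psi)|^\kappa\le C\|\mu-\overline\mu\|_{H^k}\quad\mbox{near }\psi,\mbox{ for some }\kappa<1.
$$
Along the orbit, we interpolate with a high Sobolev norm to replace the right-hand side by $C\|\na\mu\|_{L^2}$, at the price of a larger $\kappa<1$. Unless the solution is already stationary, \eqref{1.E} and (i) then give
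$$
  -\frac{d}{dt}\big(E(\phi)-E(\psi)\big)^{1-\kappa}\ge c\|\na\mu\|_{L^2}\ge c\|\pa_t\phi\|_{H^{-1}}
$$
as long as $\phi(t)$ is near $\psi$. All Sobolev norms induce the same topology on the closure of the orbit. Hence, once the orbit is close enough to $\psi$, it remains near $\psi$ and has finite length in $H^{-1}(\Omega)$. This proves (iii).

\subsection{Weak--strong uniqueness}

\begin{lemma}[Uniqueness]
Let $\psi$ be a classical solution and $\phi$ a weak entropy solution on $[0,T]$ with the same initial datum. Then $\phi=\psi$.
\end{lemma}

\begin{proof}
Let $\nu=A\psi+f'(\psi)$ and
$$
  w=\phi-\psi, \quad \varrho=\frac{M(\phi)}{M(\psi)}-1, \quad
  Z=\na\phi-\frac{M(\phi)}{M(\psi)}\na\psi=\na w-\varrho\na\psi.
$$
The values of $\psi$ lie in a compact subset of $(0,1)$. The functions $M$, $M'$, and $\sigma^{n-1}$ are smooth in $(0,1)$ and bounded. Therefore,
\begin{align*}
  &|\varrho|+|\sigma(\phi)^{n-1}-\sigma(\psi)^{n-1}|\le C|w|, \\
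  &|\na\varrho|\le C(|w|+|\na w|), \quad \bigg|\varrho-\frac{M'(\psi)}{M(\psi)}w\bigg|\le Cw^2.
\end{align*}
The relative entropy $\mathcal{H}=\int_\Omega(S(\phi)-S(\psi)-S'(\psi)w)dx$ satisfies $\mathcal{H}\ge\frac12\|w\|_{L^2}^2$. We subtract \eqref{1.weak} with $\xi=S'(\psi)$ from \eqref{1.ent} and use the equation for $\psi$:
\begin{align*}
  \mathcal{H}(\tau)&\le-\int_0^\tau\langle Z,\na\mu\rangle dt
  +\int_0^\tau\int_\Omega\bigg(\na w-\frac{M'(\psi)}{M(\psi)}w\na\psi\bigg)\cdot\na\nu dxdt \\
  &\le-\int_0^\tau\bigg(\langle Z,\na\mu\rangle-\int_\Omega Z\cdot\na\nu dx\bigg)dt+C\int_0^\tau\|w\|_{L^2}^2dt.
\end{align*}
The fractional part of the last bracket is
$$
  \int_\Omega A^{1/2}(\na w-\varrho\na\psi)\cdot A^{1/2}\na wdx\ge\frac12\|A^{1/2}\na w\|_{L^2}^2-C\|w\|_{H^1}^2.
$$
For the logarithmic part, we note that $Z=0$ a.e.\ in $\{\sigma(\phi)=0\}$, while elsewhere
$$
  Z\cdot\bigg(\frac{\na\phi}{\sigma(\phi)}-\frac{\na\psi}{\sigma(\psi)}\bigg)
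  =\frac{|Z|^2}{\sigma(\phi)}+\frac{\sigma(\phi)^{n-1}-\sigma(\psi)^{n-1}}{M(\psi)}Z\cdot\na\psi\ge-C|Z||w|.
$$
The remaining part is $-\theta\int_\Omega Z\cdot\na wdx\ge-C\|w\|_{H^1}^2$. Since $\|w\|_{H^1}^2\le\eps\|A^{1/2}\na w\|_{L^2}^2+C(\eps)\|w\|_{L^2}^2$, we arrive at $\|w(\tau)\|_{L^2}^2\le C\int_0^\tau\|w\|_{L^2}^2dt$. Gronwall's lemma gives $w=0$.
\end{proof}

This shows (ii) and completes the proof of Theorem \ref{main}.

\subsection{Finite-energy data}

To prove Theorem \ref{thm.rough}, let $\phi_l$ be the classical solution with the datum $(1-1/l)\eta_{1/l}*\phi_0+\overline\phi_0/l$, where $l\in\N$. These data have mean value $\overline\phi_0$ and converge to $\phi_0$ in $H^s(\Omega)$. By \eqref{1.E}, $(\phi_l)$ is bounded in $L^\infty(0,\infty;H^s(\Omega))$, and $Z_l=M(\phi_l)^{1/2}\na\mu_l$ is bounded in $L^2(\Omega\times(0,\infty))$. The Aubin--Lions lemma yields a subsequence such that
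$$
  \phi_l\to\phi\quad\mbox{in }C([0,T];L^2(\Omega))\mbox{ for all }T>0, \quad
  Z_l\rightharpoonup Z\quad\mbox{weakly in }L^2(\Omega\times(0,\infty)).
$$
Hence, $\phi(0)=\phi_0$ and $\pa_t\phi=\diver J$ with $J=M(\phi)^{1/2}Z$, which vanishes in the pure phases. By \eqref{1.hol} and interpolation, $\phi_l$ and $A\phi_l$ converge locally uniformly for $t>0$. Thus, $\phi$ is continuous for $t>0$ and satisfies \eqref{1.hol}, and $\mu_l\to\mu$ locally uniformly in $\{0<\phi<1\}$. This identifies $J=M(\phi)\na\mu$ in that set.

If $n=1$, Lemma \ref{lem.inst} separates $\phi_l$ from the pure phases for $t\ge\tau/2$, uniformly in $l$. Since the exponent in \eqref{6.Hk} is larger than one, $\|\phi_l(t)\|_{H^k}$ is bounded for $t\ge\tau$ independently of its value at time $\tau/2$. These bounds depend on the datum only through $\overline\phi_0$, and they pass to the limit. The regularity in time follows from \eqref{1.eq}. Theorem \ref{thm.rough} is proved.


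\end{document}
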